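\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Schub}{\mathfrak{S}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\pagestyle{plain}
\title{Polynomials for symmetric orbit closures, by restriction to subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [Wyser-Yong '17], divided differences are used to attach polynomials to the orbit closures of $O_n$ and $Sp_n$ in the flag variety. The main theorem there says that these polynomials are well-defined and Schubert positive. We give an elementary proof, which treats both groups at once. It is a single induction, in which the polynomials are restricted to the $(-1)$-eigenspaces of involutions. The Schubert expansion and stability are obtained along the way.
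\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The orbits of $O_n$ on the flag variety $GL_n/B$ are indexed by the involutions in $S_n$. For even $n$, the orbits of $Sp_n$ are indexed by the fixed point-free ones \cite{RS}. B.~Wyser-A.~Yong \cite{WY} represent the class of each orbit closure by a polynomial $\Upsilon_\pi$. They begin with a product of linear forms and apply {\bf divided difference operators}
\[\partial_i f=\frac{f-s_if}{x_i-x_{i+1}}\]
along a path in the weak order. Two paths with the same endpoints can give different operators. Their main result \cite[Theorem~1.1]{WY} is that the polynomial is nevertheless the same, and that it is a nonnegative combination of the Schubert polynomials of A.~Lascoux-M.-P.~Sch\"utzenberger \cite{LS}.

We know of three earlier routes to this theorem.
\begin{itemize}
\item[(i)] The proof in \cite{WY} is geometric. Its last step is short. However, it relies on an equivariant localization computation of the class of the closed orbit (see also \cite{Wyser}), on the push-pull description of $\partial_i$ on orbit closures, and on Borel's presentation of $H^\star(GL_n/B)$. Positivity is that of the class of a subvariety.
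\item[(ii)] Z.~Hamaker-E.~Marberg-B.~Pawlowski \cite{HMP1,HMP2} start instead from the sums of Schubert polynomials given by a formula of M.~Brion \cite{Brion}. The difficulty is then to factor the sum belonging to the closed orbit. In \cite{HMP2} this is done with transition formulas, which need an analysis of Bruhat covers of involutions, separately for the two groups.
\item[(iii)] E.~Marberg-B.~Pawlowski \cite{MP} let the generating product of S.~Fomin-R.~Stanley \cite{FS}, in its $K$-theoretic form, act on modules spanned by involutions. Commutation identities turn it into a pipe dream formula, of which the factorization in (ii) is a special case.
\end{itemize}

The proof given here needs one lemma on Rothe diagrams and one induction. It quotes only textbook properties of Schubert polynomials. It uses no geometry, no Bruhat order, and no transition or commutation identities. We do not even need to know that the weak order moves on involutions satisfy the braid relations.

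The idea is to follow a polynomial only through its restrictions to the subspaces
\[V_\tau=\{p\in\Q^n : p_a+p_{\tau(a)}=0 \text{ for all } a\},\]
where $\tau$ is an involution. The restrictions that we need are either zero or products of linear forms, and $\partial_i$ acts on such a product by cancelling one factor. This is modelled on the restriction equations of R.~Rim\'anyi and L.~Feh\'er-R.~Rim\'anyi \cite{Rimanyi,FR}, and on the vanishing properties of double Schubert polynomials \cite{LS2}. No result of those papers is used.

\subsection{Weak order and divided differences}\label{sec:weak}
Fix $n$, and let $s_i=(i,i+1)$. In the {\bf orthogonal case}, $\caI$ is the set of involutions in $S_n$, and $\omega=\id$. In the {\bf symplectic case}, $n$ is even, $\caI$ is the set of fixed point-free involutions in $S_n$, and $\omega=(1,2)(3,4)\cdots(n-1,n)$. In both cases $\caI$ contains the longest permutation $w_0$.

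The {\bf weak order graph} has vertex set $\caI$. Its edges are directed and labelled. Suppose that $\pi(i)>\pi(i+1)$.
\begin{enumerate}
\item[(a)] If $\pi(i)\neq i+1$, a {\bf solid edge} labelled $i$ goes from $\pi$ to $s_i\pi s_i$.
\item[(b)] If $\pi(i)=i+1$ and we are in the orthogonal case, a {\bf dashed edge} labelled $i$ goes from $\pi$ to $s_i\pi$.
\end{enumerate}
There are no other edges. This is the graph of \cite[Section~1.2]{WY}. A path in it is determined by its first vertex and its labels.

For a word $\ii=(i_1,\ldots,i_k)$ with letters in $\{1,\ldots,n-1\}$, let $\partial_\ii=\partial_{i_k}\cdots\partial_{i_1}$, and let
\[
m_\ii(\pi,\tau)=
\begin{cases}
2^r & \text{if $\ii$ labels a path from $\pi$ to $\tau$ with $r$ dashed edges,}\\
0 & \text{if $\ii$ labels no path from $\pi$ to $\tau$.}
\end{cases}
\]

\subsection{The $\Upsilon$-polynomials and the main theorem}
By a {\bf pair} we mean an unordered pair $\{a,b\}$ from $\{1,\ldots,n\}$, where $a=b$ is allowed in the orthogonal case only. Following \cite{WY}, define
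\[\Upsilon_{w_0}=\prod_{\substack{\text{pairs }\{a,b\}\\ a+b\leq n}}(x_a+x_b),
\qquad\text{and}\qquad
\Upsilon_\pi=\frac{\partial_\ii\Upsilon_{w_0}}{m_\ii(w_0,\pi)},\]
where $\ii$ labels a path from $w_0$ to $\pi$. Thus a solid edge contributes $\partial_i$ and a dashed edge contributes $\frac12\partial_i$.

The following is \cite[Theorem~1.1]{WY}, with the coefficients made explicit. They are the ones in Brion's formula \cite[Theorem~1.5]{Brion}.

\begin{Theorem}\label{thm:main}
In both cases, and for every $\pi\in\caI$, the polynomial $\Upsilon_\pi$ does not depend on the chosen path. Moreover,
\begin{equation}\label{eqn:main}
\Upsilon_\pi=\sum_{w\in S_n} m_{\jj(w)}(\pi,\omega)\,\Schub_w,
\end{equation}
where $\jj(w)$ is any reduced word for $w^{-1}$. In particular, $\Upsilon_\pi$ is a nonnegative integer combination of the Schubert polynomials $\Schub_w$ with $w\in S_n$, and it lies in $\Z_{\geq0}[x_1,\ldots,x_n]$.
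\end{Theorem}

\begin{Example}
Take the orthogonal case with $n=4$, so that $\Upsilon_{w_0}=4x_1x_2(x_1+x_2)(x_1+x_3)$. Two solid edges, labelled $1$ and $3$, go from $w_0$ to $\pi=(1,3)(2,4)$, and
\[\partial_1\Upsilon_{w_0}=\partial_3\Upsilon_{w_0}=4x_1x_2(x_1+x_2)=4\Schub_{2413}.\]
The paths from $\pi$ to $\id$ have labels $(2,1,3)$ and $(2,3,1)$, and each has two dashed edges. These are the reduced words for the inverse of $2413$, as \eqref{eqn:main} predicts.\qed
\end{Example}

\subsection{Stability}
Given $\pi\in\caI$, obtain $\iota(\pi)$ by adjoining the fixed point $n+1$ in the orthogonal case, and the cycle $(n+1,n+2)$ in the symplectic case. Formula \eqref{eqn:main} also yields the stability theorem \cite[Theorem~1.4]{WY}.

\begin{Corollary}\label{cor:stable}
$\Upsilon_{\iota(\pi)}=\Upsilon_\pi$ for all $\pi\in\caI$.
\end{Corollary}

\subsection{Organization}
Section~2 contains the proofs. Its main step is Proposition~\ref{prop:restrict}. In Section~3 we record an interpolation property of $\Upsilon_\pi$ and comment on the geometry behind the argument.

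\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:stable}}

\subsection{Diagrams}
For $\pi\in\caI$, let
\[D(\pi)=\{\text{pairs } \{a,b\} : b<\pi(a) \text{ and } a<\pi(b)\}.\]
This is half of the Rothe diagram of $\pi$, as in \cite{HMP1}. Put
\[d(\pi)=|D(\pi)|, \qquad E_\pi=\prod_{\{a,b\}\in D(\pi)}(x_a+x_b), \qquad N=d(w_0).\]
Directly from the definition, $E_{w_0}=\Upsilon_{w_0}$ and $D(\omega)=\emptyset$.

When a label $i$ is fixed, we write $s=s_i$ and $\alpha=x_i-x_{i+1}$. The transposition $s$ acts on pairs, on $\Q^n$ and on polynomials. We have $(sf)(p)=f(sp)$ and $sV_\pi=V_{s\pi s}$.

\begin{Lemma}\label{lem:edge}
If an edge labelled $i$ goes from $\pi$ to $\tau$, then
\[d(\pi)=d(\tau)+1 \qquad\text{and}\qquad E_\pi=\alpha\cdot sE_\tau \ \text{ on } V_\pi.\]
\end{Lemma}

\begin{proof}
Since $x_i+x_{\pi(i+1)}=\alpha$ on $V_\pi$, it suffices to show that $D(\pi)$ is $sD(\tau)$ together with one more pair, namely $\{i,\pi(i+1)\}$. A pair $\{a,b\}$ lies in $sD(\tau)$ exactly when
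\begin{equation}\label{eqn:sD}
s(b)<\tau s(a) \quad\text{and}\quad s(a)<\tau s(b).
\end{equation}

Suppose the edge is solid, so that $\tau s=s\pi$. Applying $s$ to two numbers changes their order only if they are $i$ and $i+1$. Hence $D(\pi)$ and $sD(\tau)$ can differ only at the pairs $\{i,\pi(i+1)\}$ and $\{i+1,\pi(i)\}$. The first lies in $D(\pi)$, because $i<i+1$ and $\pi(i+1)<\pi(i)$. The second does not, because $i+1>i$. Neither lies in $sD(\tau)$. Indeed, \eqref{eqn:sD} would give $s(i)<s(i+1)$ for the first and $s\pi(i)<s\pi(i+1)$ for the second. The latter fails since $\pi(i)>\pi(i+1)$ and $\pi(i)\neq i+1$.

Suppose the edge is dashed, so that $\tau s=\pi$ and $\pi(i+1)=i$. The conditions $s(b)<\pi(a)$ and $b<\pi(a)$ agree unless $b\in\{i,i+1\}$ and $\pi(a)=i+1$, that is, $a=i$. Hence $D(\pi)$ and $sD(\tau)$ can differ only at $\{i,i\}$ and $\{i,i+1\}$. The first pair lies in $D(\pi)$ only, and the second lies in neither set.
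\end{proof}

For $\tau\in\caI$ and a fixed label $i$, set
\[\tau'=\begin{cases} s\tau & \text{if $\tau$ fixes both $i$ and $i+1$,}\\ s\tau s & \text{otherwise.}\end{cases}\]
The following facts are read off from rules (a) and (b) of Section~\ref{sec:weak}.
\begin{enumerate}
\item[(A)] An edge labelled $i$ that ends at $\tau$ must start at $\tau'$. It is dashed exactly when $\tau$ fixes both $i$ and $i+1$.
\item[(B)] If $\tau(i)<\tau(i+1)$, this edge is present. If $\tau(i)>\tau(i+1)$, then either $\tau'=\tau$ or an edge goes from $\tau$ to $\tau'$.
\end{enumerate}
By (B), every $\tau\neq w_0$ is the end of some edge. Since $d$ drops along edges, every $\tau$ is reached by a path from $w_0$.

\subsection{A restriction formula}
The next statement concerns all words, including those that label no path.

\begin{Proposition}\label{prop:restrict}
Let $\ii$ be a word of length $k$, and let $\tau\in\caI$ satisfy $d(\tau)\leq N-k$. Then
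\[\partial_\ii\Upsilon_{w_0}=m_\ii(w_0,\tau)\,E_\tau \quad\text{on } V_\tau.\]
\end{Proposition}

\begin{proof}
We induct on $k$. Let $k=0$. For $\tau=w_0$ the claim is $\Upsilon_{w_0}=E_{w_0}$. For $\tau\neq w_0$, the numbers $a+\tau(a)$ have average $n+1$ and are not all equal, so one of them is at most $n$. The corresponding form $x_a+x_{\tau(a)}$ is a factor of $\Upsilon_{w_0}$, and it vanishes on $V_\tau$.

Now assume the claim for $\ii$, and append a letter $i$ to get the word $\ii i$. Let $d(\tau)<N-k$, and put
\[f=\partial_\ii\Upsilon_{w_0}, \qquad c=m_\ii(w_0,\tau').\]
By Lemma~\ref{lem:edge}, $m_\ii(w_0,\sigma)=0$ unless $d(\sigma)=N-k$. We claim that
\begin{equation}\label{eqn:two}
f=0 \ \text{ on } V_\tau \qquad\text{and}\qquad f=c\,\alpha\cdot sE_\tau \ \text{ on } V_{\tau'}.
\end{equation}
The first equation is the inductive hypothesis for $\tau$. The second comes from the hypothesis for $\tau'$, using (B) and Lemma~\ref{lem:edge}. Namely, if $\tau(i)<\tau(i+1)$, then $d(\tau')=d(\tau)+1\leq N-k$, and $f=cE_{\tau'}=c\,\alpha\cdot sE_\tau$ on $V_{\tau'}$. Otherwise $d(\tau')\leq d(\tau)<N-k$, so $c=0$ and $f=0$ on $V_{\tau'}$.

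If an involution $\sigma$ moves some $j\in\{i,i+1\}$, then $\alpha$ is nonzero at the vector $e_j-e_{\sigma(j)}\in V_\sigma$. In that event $\alpha$ can be cancelled from any polynomial identity on $V_\sigma$.

\smallskip
\noindent\emph{Case 1: $\tau$ moves $i$ or $i+1$.} Here $sV_\tau=V_{\tau'}$. So \eqref{eqn:two} gives $sf=-c\,\alpha E_\tau$ on $V_\tau$, and
\[\alpha\,\partial_if=f-sf=c\,\alpha E_\tau \quad\text{on } V_\tau.\]
Cancelling $\alpha$, we get $\partial_if=cE_\tau$ on $V_\tau$.

\smallskip
\noindent\emph{Case 2: $\tau$ fixes $i$ and $i+1$.} Here $\tau'$ exchanges $i$ and $i+1$, and $sV_{\tau'}=V_{\tau'}$. So \eqref{eqn:two} gives
\[\alpha\,\partial_if=f-sf=c\,\alpha\,(sE_\tau+E_\tau) \quad\text{on } V_{\tau'}.\]
Cancel $\alpha$, and then restrict to $V_\tau$, which is the subspace of $V_{\tau'}$ where $x_i=x_{i+1}=0$. As $s$ fixes $V_\tau$ pointwise, we get $\partial_if=2cE_\tau$ on $V_\tau$.

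\smallskip
By (A) and (B), $m_{\ii i}(w_0,\tau)$ equals $c$ in Case~1 and $2c$ in Case~2. (If $\tau(i)>\tau(i+1)$, both it and $c$ are zero.) This completes the induction.
\end{proof}

\begin{Example}
Table~\ref{tab:o3} lists the data for the orthogonal case with $n=3$. The edge labelled $1$ out of $w_0=(1,3)$ is solid and ends at $(2,3)$. Accordingly, $\partial_1\Upsilon_{w_0}=2(x_1+x_2)$ agrees with $E_{(2,3)}$ on $V_{(2,3)}$, and it vanishes on $V_{(1,2)}$ and $V_{\id}$.\qed
\end{Example}

\begin{table}[h]
\begin{tabular}{|c|l|l|l|}
\hline
$\tau$ & Equations of $V_\tau$ & $E_\tau$ & $\Upsilon_\tau$\\ \hline
$(1,3)$ & $x_1+x_3=x_2=0$ & $2x_1(x_1+x_2)$ & $2x_1(x_1+x_2)$\\ \hline
$(2,3)$ & $x_2+x_3=x_1=0$ & $2x_2$ & $2(x_1+x_2)$\\ \hline
$(1,2)$ & $x_1+x_2=x_3=0$ & $2x_1$ & $2x_1$\\ \hline
$\id$ & $x_1=x_2=x_3=0$ & $1$ & $1$\\ \hline
\end{tabular}
\caption{Subspaces and polynomials for $(GL_3,O_3)$}\label{tab:o3}
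\end{table}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\caL_n$ be the $\Q$-span of the monomials that have degree at most $n-a$ in each $x_a$. We use three standard facts about the polynomials $\Schub_w$, $w\in S_n$; see \cite[Chapter~IV]{Macdonald} or \cite[Chapter~2]{Manivel}.
\begin{enumerate}
\item[(S1)] $\Schub_w$ is homogeneous of degree $\ell(w)$, with nonnegative integer coefficients, and $\Schub_{\id}=1$.
\item[(S2)] $\partial_i\Schub_w$ is $\Schub_{ws_i}$ if $\ell(ws_i)<\ell(w)$, and is $0$ otherwise.
\item[(S3)] The $\Schub_w$ form a basis of $\caL_n$.
\end{enumerate}
Let $\jj$ be a reduced word for $w^{-1}$, and let $\ell(v)=\ell(w)$. By (S1) and (S2), $\partial_\jj\Schub_v$ is $1$ if $v=w$, and $0$ otherwise. So if $g\in\caL_n$ is homogeneous of degree $\ell(w)$, the coefficient of $\Schub_w$ in $g$ is the constant $\partial_\jj g$.

Choose any path from $w_0$ to $\pi$, with word $\ii$, and let $g=\partial_\ii\Upsilon_{w_0}/m_\ii(w_0,\pi)$. The variable $x_a$ occurs in at most $n-a$ factors of $\Upsilon_{w_0}$, so $\Upsilon_{w_0}\in\caL_n$. By (S2) and (S3), $g\in\caL_n$ as well. By Lemma~\ref{lem:edge}, $\ii$ has length $N-d(\pi)$, so $g$ is homogeneous of degree $d(\pi)$.

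Let $\ell(w)=d(\pi)$ and $\jj=\jj(w)$. The concatenation $\ii\jj$ has length $N$, so $\partial_{\ii\jj}\Upsilon_{w_0}$ is a constant. Since $d(\omega)=0$ and $E_\omega=1$, Proposition~\ref{prop:restrict} with $\tau=\omega$ says that this constant is $m_{\ii\jj}(w_0,\omega)$. The coefficient of $\Schub_w$ in $g$ is therefore
\[\partial_\jj g=\frac{m_{\ii\jj}(w_0,\omega)}{m_\ii(w_0,\pi)}=m_\jj(\pi,\omega).\]
If $\ell(w)\neq d(\pi)$, then the coefficient is zero. So is $m_{\jj(w)}(\pi,\omega)$, because every path from $\pi$ to $\omega$ has $d(\pi)$ edges.

Thus $g$ equals the right side of \eqref{eqn:main}, which does not involve $\ii$. This proves independence of the path. The positivity claims follow from \eqref{eqn:main} and (S1).\qed

\subsection{Proof of Corollary~\ref{cor:stable}}
For $\sigma\in\caI$, no edge leaving $\iota(\sigma)$ has label $n$ or more. The edges with smaller labels are the images under $\iota$ of the edges leaving $\sigma$, with the same labels and types. Also, $\iota(\omega)$ is the element $\omega$ of the larger graph. Hence \eqref{eqn:main} has the same nonzero terms for $\iota(\pi)$ as for $\pi$. Finally, $\Schub_w$ does not change when $w$ is regarded as an element of a larger symmetric group \cite[Corollary~2.4.5]{Manivel}.\qed

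\section{Final remarks}
The restrictions computed in Section~2 determine $\Upsilon_\pi$, with no reference to paths.

\begin{Corollary}\label{cor:interpolate}
$\Upsilon_\pi$ is the only homogeneous element of $\caL_n$ of degree $d(\pi)$ that equals $E_\pi$ on $V_\pi$ and vanishes on $V_\tau$ for all other $\tau\in\caI$ with $d(\tau)\leq d(\pi)$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:restrict}, $\Upsilon_\pi$ has these properties. The difference $g$ of two such polynomials vanishes on every $V_\tau$ with $d(\tau)\leq d(\pi)$. Cases~1 and~2 above, with $c=0$, show that $\partial_ig$ vanishes on every $V_\tau$ with $d(\tau)\leq d(\pi)-1$. Iterating, for each word $\jj$ of length $d(\pi)$ the constant $\partial_\jj g$ vanishes on $V_\omega$. So all Schubert coefficients of $g$ are zero.
\end{proof}

The conditions in Corollary~\ref{cor:interpolate} have the form of the restriction equations in \cite{FR}. Consider a symmetric or skew-symmetric matrix whose nonzero entries are in the positions $(a,\tau(a))$. Its stabilizer in the diagonal torus has Lie algebra $V_\tau\otimes\mathbb{C}$, and $E_\tau$ plays the role of the Euler class of the normal space to its Borel orbit. The case $k=0$ of Proposition~\ref{prop:restrict} is essentially the vanishing at fixed points that is checked in \cite[Section~4.3]{WY}. The simplification comes from carrying this check along all words, until the polynomial has become a constant.

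Theorem~\ref{thm:main} is a statement about polynomials. That $\Upsilon_\pi$ represents the class of an orbit closure is a separate fact, which we have neither used nor reproved. We have also not treated the $K$-theoretic results of \cite[Section~2]{WY}. Those polynomials are not homogeneous, so the last step of our proof does not apply to them as it stands.

\end{document}
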